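\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\PP}{\mathbb P}
\newcommand{\Nr}{N_{\mathrm{red}}}
\newcommand{\dr}{d_{\mathrm{red}}}

\title{Ramsey numbers of trees under a one-sided degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a large $n$-vertex tree whose bipartition classes have sizes $t_1\ge t_2$. We prove that $R(T)=\max\{2t_1,t_1+2t_2\}-1$ whenever the vertices of the smaller class have degree at most $10^{-60}n$. Nothing is assumed about the larger class. This strengthens a theorem of Montgomery, Pavez-Sign\'e, and Yan, who required degree at most $cn$ in both classes, for an unspecified constant $c>0$.
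\end{abstract}

\section{Introduction}

For a graph $H$, the Ramsey number $R(H)$ is the least $N$ for which a monochromatic copy of $H$ appears however the edges of $K_N$ are coloured red and blue. Exact values are rare, and trees supply some of the oldest: paths were settled by Gerencs\'er and Gy\'arf\'as~\cite{GG} in 1967 and stars by Harary~\cite{Har} in 1972.

Let $T$ be an $n$-vertex tree with bipartition classes of sizes $t_1\ge t_2$. Take two disjoint blue cliques and join them completely in red. If their orders are $n-1$ and $t_2-1$, or if both are $t_1-1$, then neither colour contains $T$. These colourings, found by Burr~\cite{Burr} in 1974, give
\begin{equation}\label{eq:burr}
R(T)\ge\max\{2t_1,t_1+2t_2\}-1,
\end{equation}
and Burr conjectured that equality holds when $t_2\ge2$. Double stars refute this. Grossman, Harary, and Klawe~\cite{GHK} found some that exceed the bound by one, and Norin, Sun, and Zhao~\cite{NSZ} found some that exceed it by a constant factor.

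The general positive results assume a bound on the maximum degree. In 2002, Haxell, \L uczak, and Tingley~\cite{HLT} proved that \eqref{eq:burr} is asymptotically sharp if $\Delta(T)=o(n)$. In 2025, Montgomery, Pavez-Sign\'e, and Yan~\cite{MPY} proved equality if $\Delta(T)\le cn$ (see~\cite{Yan} for an asymmetric version). Their constant $c$ is not specified, and has to be small in terms of the number of clusters in a regular partition. In 2026, Das, Reed, and Skokan~\cite{DRS} proved equality for very unbalanced trees, namely when $t_1\ge500t_2$ and $\Delta(T)\le t_1-t_2$.

We show that the degrees in the larger class need not be restricted at all, and we give an explicit constant for the smaller class.

\begin{theorem}\label{thm:main}
There is an $n_0$ with the following property. Let $T$ be a tree on $n\ge n_0$ vertices with bipartition classes $V_1,V_2$ of sizes $t_1\ge t_2$. If every vertex of $V_2$ has degree at most $10^{-60}n$, then
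\[R(T)=\max\{2t_1,t_1+2t_2\}-1.\]
\end{theorem}

The theorem of~\cite{MPY} follows, with $c=\min\{10^{-60},1/n_0\}$. The trees in Theorem~\ref{thm:main} may have maximum degree as large as $n/2$. For example, if $m$ is large and each edge of an arbitrary $m$-edge tree is subdivided once, then the resulting tree has Ramsey number exactly $3m$.

The hypothesis cannot be moved from $V_2$ to $V_1$. Indeed, for large $t_1=2t_2$ and fixed small $\alpha>0$, the trees of \cite[Proposition~2.2]{DRS} have degree at most $2$ on $V_1$ and at most $(1/3+\alpha)n$ on $V_2$, and their Ramsey numbers exceed \eqref{eq:burr} by $\Omega(n)$. They also show that $10^{-60}$, which we have not optimised, cannot be raised above $1/3$. We do use the regularity lemma, but it affects only $n_0$.

Like that of~\cite{MPY}, our proof has a stability part and an extremal part. The stability part rests on the structure introduced in~\cite{HLT}: a monochromatic matching, weighted in the ratio $t_1:t_2$, whose lighter side lies in the neighbourhood of one vertex (compare the skew-matchings of~\cite{DPRS}). We show that this structure accommodates our larger class of trees. If it is absent, linear programming duality gives an obstruction in the neighbourhood of almost every vertex, and comparing these obstructions determines the colouring approximately. The extremal part adapts several ideas from~\cite{MPY}, which we identify where they are used. No result of \cite{HLT} or \cite{MPY} is assumed.

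Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to three statements and lists our tools. Section~\ref{sec:embed} contains the embedding lemma and produces the obstructions, and Section~\ref{sec:stab} deduces stability. The two extremal cases occupy Sections~\ref{sec:I} and~\ref{sec:II}.

\section{Proof overview and preliminaries}\label{sec:prelim}

\subsection{Division of the proof into stability and extremal parts}

Fix $c=10^{-60}$ and $\mu=10^{-5}$. From now on $n$ is large, and $T$ is an $n$-vertex tree with classes $V_1,V_2$ of sizes $t_1,t_2$ such that
\[t_2\le t_1\le 2t_2+1\qquad\text{and}\qquad d_T(v)\le cn\text{ for all }v\in V_2.\]
Also, $G$ is a red/blue coloured complete graph on a set $V$ of $N=\max\{2t_1,t_1+2t_2\}-1$ vertices. Thus $n+t_2-1\le N\le n+t_2\le 3n/2$.

\begin{definition}
We call $G$ \emph{Type I extremal} if, up to exchanging the colours, there are disjoint $U_0,W_0\subset V$ such that
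\begin{itemize}[nosep]
\item $|U_0|\ge(1-\mu)n$ and $|W_0|\ge t_2-\mu n$,
\item each vertex of $U_0$ has at most $n/100$ red neighbours in $U_0$, and
\item each vertex of either set has at most $\mu n$ blue neighbours in the other.
\end{itemize}
We call $G$ \emph{Type II extremal} if $t_1\ge(2/3-\mu)n$ and, up to exchanging the colours, there are disjoint $K_1,K_2\subset V$ such that, for $i=1,2$, we have $|K_i|\ge(2/3-\mu)n$ and each vertex of $K_i$ has at most $\mu n$ red neighbours in $K_i$.
\end{definition}

Unlike the corresponding definition in~\cite{MPY}, Type II says nothing about the edges between the two sets.

\begin{theorem}\label{thm:stab}
If $G$ has no monochromatic copy of $T$, then $G$ is Type I or Type II extremal.
\end{theorem}

\begin{theorem}\label{thm:I}
If $G$ is Type I extremal, then it has a monochromatic copy of $T$.
\end{theorem}

\begin{theorem}\label{thm:II}
If $G$ is Type II extremal, then it has a monochromatic copy of $T$.
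\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:burr}, only the upper bound is needed. If $t_1\ge2t_2+2$, attach new leaves to a vertex of $V_1$ until $t_2=\lfloor t_1/2\rfloor$. This preserves the degree hypothesis and the value of $N$. Now apply Theorems~\ref{thm:stab}--\ref{thm:II}.
\end{proof}

\subsection{Notation}

We write $\Nr(v)$ for the set of red neighbours of $v$, and $\dr(v,A)=|\Nr(v)\cap A|$. The notation $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$. Asymptotic notation refers to $n\to\infty$. A subforest of a rooted tree is embedded \emph{top-down} if parents are treated before their children, so that each vertex has at most one previously embedded neighbour.

Note that $\Delta(T)\le t_2$. Since $\sum_{v\in V_1}(d_T(v)-1)=t_2-1$, we also have that
\begin{equation}\label{eq:low}
\text{$V_1$ has more than $t_1-t_2$ leaves and at least $t_1-t_2/2$ vertices of degree at most $2$.}
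\end{equation}

\subsection{Concentration results}

\begin{lemma}\label{lem:conc}
Let $X_1,\dots,X_r$ be $\{0,1\}$-valued random variables, let $0\le w_i\le\Delta$ with $\sum_i w_i\le M$, and let $t>0$.
\begin{enumerate}[label=\upshape(\roman*),nosep]
\item If always $\PP(X_i=1\mid X_1,\dots,X_{i-1})\le p$, then $\PP(\sum_i w_iX_i\ge t)\le(epM/t)^{t/\Delta}$.
\item Suppose that always $\PP(X_i=1\mid X_1,\dots,X_{i-1})\ge p$. Let $\mathcal E$ be a multiset of sets of indices, with $i$ lying in $w_i$ of them. The probability that fewer than $\sum_{E\in\mathcal E}p^{|E|}-t$ members $E$ of $\mathcal E$ satisfy $\prod_{i\in E}X_i=1$ is at most $\exp(-2t^2/(M\Delta))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both counts are increasing in the $X_i$, so by coupling we may take the $X_i$ to be independent with mean $p$. Then (i) is the weighted Chernoff bound and (ii) is McDiarmid's inequality~\cite{McD}.
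\end{proof}

\subsection{Regularity}

A pair $(A,B)$ of disjoint vertex sets in a graph is \emph{$\eps$-regular} if, whenever $A'\subset A$ and $B'\subset B$ satisfy $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$, the density of $(A',B')$ is within $\eps$ of that of $(A,B)$. It is \emph{$(\eps,p)$-lower-regular} if all these densities are at least $(1-\eps)p$. By Szemer\'edi's regularity lemma (see~\cite{KS}), all but an $\eps$-fraction of the vertices of a large graph can be partitioned into between $1/\eps$ and $O_\eps(1)$ equal \emph{clusters}, so that all but an $\eps$-fraction of the pairs of clusters are $\eps$-regular. We also use the following case of a theorem of Gerke, Kohayakawa, R\"odl, and Steger.

\begin{lemma}[{\cite[Theorem 3.6]{GKRS}}]\label{lem:inherit}
For all $\eps',p\in(0,1)$ there are $\eps,q_0>0$ such that the following holds. If $(A,B)$ is $(\eps,p)$-lower-regular and $R$ is a uniformly random subset of $A$ of size $q\ge q_0$, then $(R,B)$ is $(\eps',p)$-lower-regular with probability at least $1-2^{-q}$.
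\end{lemma}

\section{The embedding method for Theorem~\ref{thm:stab}: Stability}\label{sec:embed}

In this section, let
\[\sigma=10^{-10},\quad\eta=10^{-22},\quad k=10^{24},\qquad 1/n\ll\xi\ll\eps\ll\gamma\ll\delta\ll c.\]
In particular, the degrees in $V_2$ may be far larger than a cluster.

\subsection{Tree decomposition}

Root $T$ at a vertex of $V_1$. The following decomposition is of a standard kind (see, for example,~\cite{PS}). We call the members of $H$ \emph{hubs} and the components of $T-H$ \emph{shrubs}. The \emph{top} of a shrub is its vertex nearest the root, and the parent of the top is its \emph{upper hub}. Any other hub adjacent to the shrub is a \emph{lower hub}.

\begin{lemma}\label{lem:decomp}
There is a set $H$ of at most $10/\xi$ vertices, including the root, such that every shrub has at most $\xi n$ vertices and at most one lower hub. Moreover, a lower hub lies in $V_1$ and its parent is not the top of the shrub.
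\end{lemma}
\begin{proof}
Repeatedly take a lowest vertex whose remaining subtree has more than $\xi n$ vertices, put it in $H$, and discard that subtree. Add the root. Then perform three operations in turn, each of which at most doubles $|H|$: close $H$ under lowest common ancestors; add the parent of each hub in $V_2$; add each vertex that has both its parent and a child in $H$.

Adding parents of hubs preserves closure under lowest common ancestors, so no shrub has two lower hubs. The parent of every hub in $V_2$ is a hub. Finally, suppose a non-hub has both its parent $w$ and a child in $H$. That child was a hub before the third operation, so $w$ was added by it. But then $w$ was the lowest common ancestor of two earlier hubs, a contradiction.
\end{proof}

\subsection{Main embedding lemma}

Apply the regularity lemma to the red graph, and let $m$ be the size of the clusters. For clusters $C,C'$, let $d(C,C')$ be their red density if they are distinct and form an $\eps$-regular pair of density at least $\delta$, and let $d(C,C')=0$ otherwise. Let $G'$ consist of the red edges $vv'$, with $v\in C$ and $v'\in C'$ say, for which $d(C,C')>0$ and
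\[\dr(v,C'),\ \dr(v',C)\le(d(C,C')+\eps)m.\]
At most $\delta N^2$ red edges are missing from $G'$. Two vertices, possibly equal, are \emph{close} if they have at least $\eta n$ common neighbours in $G'$.

\begin{lemma}\label{lem:embed}
Let $xy\in E(G')$. Suppose there is a random ordered edge $(u,v)$ of $G'$ such that $u$ always lies in $N_{G'}(x)$ and is close to $y$, $v$ is always close to $x$, and
\[t_2\PP(u=w)+t_1\PP(v=w)\le1-\sigma\qquad\text{for all }w\in V.\]
Then $G$ has a red copy of $T$.
\end{lemma}

The hubs in $V_1$ will go to the cluster of $x$. Those in $V_2$ will be shared among $k$ clusters whose neighbourhoods together cover almost all of the distribution of $v$. At most $2k$ hubs are left over, and their children are few enough to be placed in common neighbourhoods of $y$ and $u$. Since $k$ does not depend on $\eps$, neither does $c$.

\begin{proof}
\textbf{Step 1: a distribution on clusters.} Let $X,Y_0,U,W$ be the clusters of $x,y,u,v$. Closeness gives
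\begin{equation}\label{eq:close}
\sum_{C:\,d(C,U)>0}d(Y_0,C)m\ge0.9\eta n,\qquad\sum_{C:\,d(X,C)>0}d(C,W)m\ge0.9\eta n.
\end{equation}
Pick $Y_1,\dots,Y_k$ independently and uniformly among the clusters $C$ with $d(X,C)>0$. For each value of $W$, the mean of $d(Y_j,W)$ is at least $0.6\eta$. We can therefore fix the $Y_j$ so that $\mathbb E\prod_{j=1}^k(1-d(Y_j,W))\le e^{-60}$.

Given $(U,W)$, choose a cluster $Q$ with $d(Q,U)>0$, with probability proportional to $d(Y_0,Q)$. Independently, perform $k$ independent trials with success probabilities $d(Y_j,W)$, and let $J$ be the index of the first success. Discard the outcomes with no success, and those with $J=j$ where $\PP(J=j)<\sigma/(10k)$. The discarded probability is at most $\sigma/5$. From now on we condition on the remaining outcomes, and $j$ ranges over the remaining values of $J$ unless stated otherwise. For every cluster $C$, the hypothesis, the definition of $G'$ and \eqref{eq:close} give
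\begin{gather}
t_2\PP(U=C)+t_1\PP(W=C)\le(1-\tfrac34\sigma)m,\qquad t_2\PP(U=C)\le(1-\tfrac34\sigma)d(X,C)m,\label{eq:load}\\
\PP(W=C\mid J=j)\le\frac{20k}{\sigma n}d(Y_j,C)m,\qquad\PP(Q=C\mid J=j)\le\frac2{\eta n}d(Y_0,C)m.\label{eq:spread}
\end{gather}

\textbf{Step 2: assigning the hubs.} Take $H$ from Lemma~\ref{lem:decomp}. For $h\in H\cap V_2$, let $\mathbf s_h\in\mathbb R^2$ list the numbers of vertices of $V_1$ and of $V_2$ in the shrubs with upper hub $h$. Consider the polytope
\begin{equation}\label{eq:poly}
z_{hj}\ge0,\qquad\sum_jz_{hj}=1\ \text{ for all }h,\qquad\sum_hz_{hj}\mathbf s_h=\PP(J=j)\sum_h\mathbf s_h\ \text{ for all }j.
\end{equation}
It contains the point $z_{hj}=\PP(J=j)$. As in the rounding argument of~\cite{LST}, take an extreme point $z$. It has at most $|H\cap V_2|+2k$ non-zero coordinates, so at most $2k$ hubs have more than one. Call these hubs \emph{shared}.

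The \emph{home} $D_h$ of a hub $h$ is $X$ if $h\in V_1$, is $Y_j$ if $z_{hj}=1$, and is $Y_0$ if $h$ is shared. For $h\in V_1$ let $\pi_h$ be the law of $(Q,U,W)$. For $h\in V_2$ let $\pi_h$ be the mixture, with weights $z_{hj}$, of the laws of $(Q,U,W)$ given $J=j$.

A triple $(Q,U,W)$ \emph{allocates} a shrub with upper hub $h$ as follows. Its vertices in $V_2$ go to $U$ and those in $V_1$ go to $W$, except that the top goes to $Q$ if $h$ is shared. The cluster $C$ receiving the top is the \emph{entry cluster}; under $\pi_h$ it always satisfies $d(D_h,C)>0$.

Suppose each shrub draws a triple from the law of its upper hub. Let $r_h(C)$ be the expected number of tops with parent $h$ that go to $C$, and let $f(C)$ be the expected number of shrub vertices other than tops that go to $C$. By \eqref{eq:spread}, shared hubs contribute at most $4kcm/\eta\le\sigma m/100$ to $\sum_hr_h(C)$. Hence \eqref{eq:load} and \eqref{eq:poly} give
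\begin{equation}\label{eq:total}
f(C)+\sum_{h\in H}r_h(C)\le(1-0.7\sigma)m,\qquad\sum_{h\in H\cap V_1}r_h(C)\le(1-\tfrac34\sigma)d(X,C)m.
\end{equation}
A hub is a \emph{giant} if it lies in $V_1$ and has degree at least $\gamma n$. There are at most $1/\gamma$ giants. By \eqref{eq:load} and \eqref{eq:spread}, every other hub satisfies
\begin{equation}\label{eq:small}
r_h(C)\le\sigma d(D_h,C)m/100.
\end{equation}

\textbf{Step 3: embedding the hubs.} In each cluster $C$ fix a set $C^*$ of size $\lceil\sigma m/10\rceil$. We treat the giants first and then the other hubs top-down. For each hub $h$ we choose a new image $\phi(h)\in D_h$, and then, in certain clusters $C$, we reserve a set $R_h(C)\subset C\sm C^*$ of $\lceil(1+\gamma)r_h(C)+n^{2/3}\rceil$ red neighbours of $\phi(h)$. The reserved sets will be disjoint.

If $h$ is a giant, let $C_h=C\sm C^*$. Otherwise let $C_h$ be the part of $C\sm C^*$ not reserved before $h$ is treated. By \eqref{eq:total}, $|C_h|\ge\sigma m/2$. Say that $C$ is \emph{bad for $h$} if $\dr(\phi(h),C')<(d(D_h,C)-\eps)|C'|$ for some $C'\in\{C^*,C_h\}$. We require that
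\begin{enumerate}[label=(\alph*),nosep]
\item under $\pi_h$, the entry cluster is bad for $h$ with probability at most $\sqrt\eps$, and
\item if $h$ is the lower hub of a shrub with upper hub $g$, then, under $\pi_g$, the cluster $U$ is bad for $h$ with probability at most $\sqrt\eps$.
\end{enumerate}
Each cluster is bad for at most $2\eps m$ choices of $\phi(h)$. By Markov's inequality, (a) and (b) exclude at most $4\sqrt\eps m$ choices.

Embed the giants so that the first $i$ of them have at least $(\delta/2)^im$ common red neighbours in each of $Y_0,\dots,Y_k$. Let $Y'_0,\dots,Y'_k$ be the final common neighbourhoods. A hub with home $Y_j$ is placed in $Y'_j$, on a vertex with at least $\delta m/2$ red neighbours in $X$. A non-giant hub in $V_1$ is placed on a vertex of $X$ joined in red to a $\delta/2$-fraction of each of $Y'_0,\dots,Y'_k$. In both cases, if the parent is a hub, we use a red neighbour of its image. There are always at least $(\delta/2)^{1+1/\gamma}m$ candidates, of which at most $4\sqrt\eps m+(k+1)\eps m+|H|$ are excluded. Edges at giants are red by the definition of the $Y'_j$, so $\phi$ embeds $T[H]$ in red.

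We reserve $R_h(C)$ when $d(D_h,C)>0$ and $C$ is not bad for $h$. The number of unreserved red neighbours of $\phi(h)$ in $C\sm C^*$ is then at least $\max\{|R_h(C)|,\sigma\delta m/3\}$. This follows from the second part of \eqref{eq:total} for giants, and from \eqref{eq:small} for other hubs. These neighbours form a $(\sqrt\eps,\delta/2)$-lower-regular pair with each cluster $C'$ such that $d(C,C')>0$. By Lemma~\ref{lem:inherit}, we can choose $R_h(C)$ among them so that all the pairs $(R_h(C),C')$ are $(\gamma^2,\delta/2)$-lower-regular.

\smallskip
\textbf{Step 4: embedding the shrubs.} Each shrub, with upper hub $h$ say, independently draws a triple from $\pi_h$, conditioned on the entry cluster not being bad for $h$ and on $U$ not being bad for the lower hub, if there is one. By (a) and (b), this multiplies probabilities by at most $1+3\sqrt\eps$. The number of tops with parent $h$ allocated to $C$ has variance at most $n$, and the number of non-tops allocated to $C$ has variance at most $\xi n^2$. By Chebyshev's inequality there is an outcome in which, for all $h$ and $C$, these numbers are at most $(1+3\sqrt\eps)r_h(C)+n^{0.6}$ and $f(C)+\gamma m$, respectively.

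Embed the shrubs one at a time. On reaching a shrub with upper hub $h$, give each of its vertices, allocated to $C$ say, a list of currently unused vertices:
\begin{itemize}[nosep]
\item the top receives those in $R_h(C)$, which number at least $\gamma|R_h(C)|/2$;
\item the parent of a lower hub $h'$ receives those in $\Nr(\phi(h'))\cap C^*$, where $C=U$;
\item every other vertex receives those in $C\sm C^*$ that are not reserved.
\end{itemize}
Lists of the last two kinds have size at least $\gamma m$, by the conditioning and \eqref{eq:total}. The children of a vertex within the shrub have at most two distinct lists. Embed the shrub top-down, placing each vertex in its list so that it is joined in red to a $\delta/4$-fraction of the list of each child. For the top, this excludes at most $2\gamma^2|R_h(C)|$ choices. Every later vertex has at least $\delta\gamma m/4$ candidates, of which at most $\xi n+2\eps m$ are excluded. This completes a red copy of $T$.
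\end{proof}

\subsection{Obstructions}

Let $\kappa=10^{-9}n$. Choose reals $a,b$ with $|a-t_1|,|b-t_2|\le1$ such that
\[N=a+2b\qquad\text{and}\qquad\rho:=a/b\in[1,2].\]
A pair $(X,Y)$ of subsets of $V$, which may overlap, is \emph{red} if each vertex of either set is joined in red to all but at most $\kappa/10$ vertices of the other. Blue pairs are defined in the same way.

There are at most $\eta nN^2$ walks $yxu$ in $G'$ whose ends are not close. Call $x$ \emph{typical} if it is the middle of at most $4\eta nN^2/\kappa$ such walks, it lies in at most $\kappa/200$ red edges outside $G'$, and the same holds when the whole construction is carried out in blue. At most $\kappa$ vertices are not typical. A set $A$ is a \emph{red neighbourhood} if $|A\sm\Nr(x)|\le\kappa/5$ for some typical $x$.

\begin{definition}
An \emph{obstruction} for a red neighbourhood $A$ is a pair of disjoint sets $Z,S\subset V$ such that $(Z,A\sm S)$ and $(Z\cap A,V\sm S)$ are blue pairs and, with $s=|S\cap A|$ and $s'=|S\sm A|$,
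\begin{equation}\label{eq:obs}
|Z|\ge b+\rho s+s'/\rho-\kappa.
\end{equation}
Blue neighbourhoods and their obstructions are defined by exchanging the colours.
\end{definition}

\begin{lemma}\label{lem:obs}
If $G$ has no monochromatic copy of $T$, then every red or blue neighbourhood has an obstruction.
\end{lemma}
\begin{proof}
Let $A$ be a red neighbourhood, witnessed by $x$. If $|A|\le b$, take $S=A$ and $Z=V\sm A$. Otherwise $d_{G'}(x)\ge n/4$, so some $y\in N_{G'}(x)$ is close to all but $16\eta N^2/\kappa\le\kappa/200$ vertices of $N_{G'}(x)$. Let $A'$ consist of the vertices of $A\cap N_{G'}(x)$ that are close to $y$, so that $|A\sm A'|\le0.21\kappa$.

Form $G''$ from $G'$ by deleting each edge $uv$ with $u\in A'$ and $v$ not close to $x$. At most $\delta N^2+\eta nN\le2\eta n^2$ red edges are missing from $G''$. The set $B$ of vertices lying in more than $\kappa/11$ of them satisfies $|B|\le44\eta n^2/\kappa\le\kappa/200$.

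Consider the ordered edges $(u,v)$ of $G''$ with $u\in A'$. By Lemma~\ref{lem:embed}, no distribution on them has $b\PP(u=w)+a\PP(v=w)\le1-2\sigma$ for all $w$. The minimax theorem gives a probability vector $p$ on $V$ with $bp(u)+ap(v)\ge1-2\sigma$ for all these edges. Put $q=(a+b)p/(1-2\sigma)-1$. Then $q\ge-1$, each of these edges satisfies $q(u)+\rho q(v)\ge0$, and $\sum_wq(w)\le-b+0.21\kappa$. For $\theta\in(0,1)$ let
\[Z_\theta=\{w:q(w)\le-\theta\},\qquad S_\theta=\{w\in A':q(w)\ge\rho\theta\}\cup\{w\notin A':q(w)\ge\theta/\rho\}.\]
No edge of $G''$ joins $Z_\theta$ to $A'\sm S_\theta$, or $Z_\theta\cap A'$ to $V\sm S_\theta$. Also,
\[\int_0^1\bigl(|Z_\theta|-\rho|S_\theta\cap A'|-|S_\theta\sm A'|/\rho\bigr)\,d\theta\ge-\sum_wq(w)\ge b-0.21\kappa.\]
Fix $\theta$ for which the integrand is at least $b-0.21\kappa$, and let $S=S_\theta\cup(A\sm A')\cup B$ and $Z=Z_\theta\sm S$. Each of the at most $0.215\kappa$ vertices of $(A\sm A')\cup B$ costs at most $3$, so \eqref{eq:obs} holds. The two pairs are blue because they avoid $B$ and $A\sm S\subset A'$.
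\end{proof}

\section{Proof of Theorem~\ref{thm:stab}: Stability}\label{sec:stab}

Throughout this section $G$ has no monochromatic copy of $T$, so Lemma~\ref{lem:obs} applies. Note that $\mu n=10^4\kappa$. We use the following observation repeatedly.
\begin{equation}\label{eq:clash}
\text{If $(X,Y)$ is red, $(X',Y')$ is blue and $X\cap X'\ne\emptyset$, then $|Y\cap Y'|\le\kappa$.}
\end{equation}
Combining \eqref{eq:obs} with $|Z|+s+s'\le N$, we see that every obstruction satisfies
\begin{equation}\label{eq:facts}
\rho s+s'\le a+\kappa,\qquad s\le b+\kappa,\qquad|S|\le a+\kappa,\qquad|Z|\ge b+|S|/\rho-\kappa.
\end{equation}
In particular,
\begin{equation}\label{eq:deg}
\text{each vertex of $Z$ has at most $b+2\kappa$ neighbours in $A$ in the colour of $A$.}
\end{equation}

An obstruction is \emph{outer} if $|Z\cap A|\le\kappa$, and \emph{inner} otherwise. A \emph{split} is a red or blue pair of disjoint sets $P,Q$, each of size at least $b-4\kappa$, and its \emph{order} is $|P|+|Q|$. Splits play a role similar to that of the C-situations in~\cite{MPY}.

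\begin{lemma}\label{lem:split}
If a neighbourhood $A$ with $|A|\ge N/2-\kappa$ has an outer obstruction, then there is a split of order at least $|A|+b-2\kappa$.
\end{lemma}
\begin{proof}
Take $(A\sm S,Z\sm A)$. We have $b+s-2\kappa\le|Z\sm A|\le N-|A|$. This gives the order, and also $|A|-s\ge2|A|-N+b-2\kappa\ge b-4\kappa$.
\end{proof}

Let $D\ge(N-1)/2$ be the largest degree of a typical vertex in either colour. For an inner obstruction, $Z\cap A$ contains a typical vertex, and so
\begin{equation}\label{eq:inner}
|S|\ge N-D-\kappa.
\end{equation}

\subsection{Almost regular colourings}

\begin{lemma}\label{lem:regular}
If $D\le a+40\kappa$, then $G$ is Type II extremal.
\end{lemma}
\begin{proof}
Here $2b-a\le81\kappa$, so $\rho\ge1.9$ and $a\ge2n/3-28\kappa$. Both degrees of each typical vertex lie between $a-41\kappa$ and $a+40\kappa$. Let $A$ be the set of all neighbours of a typical vertex in one colour, so that $N-|A|\le a+41\kappa$, and let $(Z,S)$ be an obstruction for $A$. If it is outer, then $|Z|\le a+42\kappa$, so $s\le0.6b$ by \eqref{eq:obs}. If it is inner, then $|S|\ge a-41\kappa$ by \eqref{eq:inner}, and \eqref{eq:facts} gives $s\le47\kappa$ and $|Z|\ge a-42\kappa$. In that case $|Z\sm A|\le N-|A|-s'\le129\kappa$, so $|Z\cap A|\ge a-171\kappa$.

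Suppose that some such obstruction is inner, with $A$ red, say. Put $K_1=Z\cap A$, so that $(K_1,K_1)$ is blue. Take a typical $x\in K_1$ and an obstruction $(Z',S')$ for $A'=\Nr(x)$. We have $|A'\cap K_1|\le\kappa$ and $|V\sm(A'\cup K_1)|\le213\kappa$. If $(Z',S')$ were outer, $Z'$ would contain a typical vertex of $K_1$. That vertex would be joined in blue to all but $\kappa$ vertices of $K_1\cup(A'\sm S')$, contrary to the definition of $D$. So $(Z',S')$ is inner, and $K_1$ and $(Z'\cap A')\sm K_1$ show that $G$ is Type II extremal.

Suppose instead that all such obstructions are outer. Lemma~\ref{lem:split} gives a split $(P,Q)$, say red, of order at least $D+b-2\kappa$. The set $C=V\sm(P\cup Q)$ has size at most $b+3\kappa$. Let $x\in P$ be typical and let $(Z,S)$ be an obstruction for $A=\Nr(x)$. As $s\le0.6b$, we have $|Q\cap(A\sm S)|>\kappa$, so $Z\cap P=\emptyset$ by \eqref{eq:clash}. Hence $|C\sm A|\ge|Z|-2\kappa\ge b-3\kappa$, and $\dr(x,C)\le6\kappa$. The same holds for typical $x\in Q$. By averaging, some typical vertex of $C$ has at most $30\kappa$ red neighbours in $P\cup Q$. Its blue degree exceeds $D$, a contradiction.
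\end{proof}

\subsection{Finding a large split}

\begin{lemma}\label{lem:large}
If $D\ge a+40\kappa$, then there is a split of order at least $\max\{N/2,a+20\kappa\}+b-3\kappa$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:split}, neighbourhoods of size at least $\max\{N/2,a+20\kappa\}-\kappa$ have only inner obstructions. Call such neighbourhoods \emph{large}.

Take a neighbourhood $A$ of size $D$ and an obstruction $(Z,S)$ for it. By \eqref{eq:inner}, $|Z\sm A|\le N-D-s'\le s+\kappa$. So $K_1=Z\cap A$ has size at least $b-2\kappa$. Let $A_1=V\sm S$. By \eqref{eq:facts}, $|A_1|\ge2b-\kappa\ge N/2-\kappa$, and
\[|S|\le b+\kappa+(1-1/\rho)s'\le b+\kappa+(N-D)/2\le2b-19\kappa.\]
As $K_1$ contains a typical vertex, $A_1$ is a large neighbourhood.

Let $(\ell_1,\ell_2,\ell_3,\ell_4)=(2\kappa,9\kappa,30\kappa,93\kappa)$. Suppose that $i\le3$ and that $(K_i,A_i)$ is a red or blue pair with $K_i\subset A_i$, $|K_i|\ge b-\ell_i$ and $|A_i|\ge2b-\ell_i$, where $A_i$ is a large neighbourhood in the colour of the pair. Take an obstruction $(Z_i,S_i)$ for $A_i$. Since $Z_i$ meets $A_i$, \eqref{eq:clash} gives $|K_i\sm S_i|\le\kappa$. Therefore
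\[|K_i|\le b+2\kappa\qquad\text{and}\qquad|Z_i|\ge a+b-2\ell_i-3\kappa.\]
Put $K_{i+1}=Z_i\cap A_i$ and $A_{i+1}=V\sm S_i\supset Z_i$. Then $|K_{i+1}|\ge|A_i|-b-2\ell_i-3\kappa$, so the new pair satisfies the same conditions for $i+1$, in the opposite colour.

This defines $K_1,\dots,K_4$. We have $|A_2|\ge a+b-7\kappa$, so $a-28\kappa\le|K_3|\le b+2\kappa$ and $N\le3b+30\kappa$. On the other hand, any two of the $K_i$ share at most $\kappa$ vertices. For $K_1$ and $K_4$ this holds by \eqref{eq:clash}, as $(K_1,K_1)$ and $(K_4,K_4)$ have opposite colours. For $K_i$ and $K_j$ with $j\in\{i+1,i+2\}$ it holds because $K_j\subset V\sm S_i$. Thus $N\ge4b-140\kappa$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

\begin{proof}
By Lemma~\ref{lem:regular} we may assume that Lemma~\ref{lem:large} applies. Let $(P,Q)$ be a split of maximum order, say red, with $|P|\ge|Q|$, and let $C=V\sm(P\cup Q)$. Then $|C|\le b-17\kappa$ and $|P|\ge b+8\kappa$. For each typical $x\in P$, fix an obstruction for the red neighbourhood $Q\cup\Nr(x)$.

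\medskip\noindent\textbf{Case I.} In each of these obstructions, $Z$ meets $P$.

Let $P'$ be the set of typical vertices of $P$, let $U=V\sm Q$, and consider the obstruction of some $x\in P'$. By \eqref{eq:clash}, $|Q\sm S|\le\kappa$. Hence $|Q|\le b+2\kappa$ and $|Z|\ge a+b-11\kappa$, so $|U\sm Z|\le16\kappa$. Every vertex of $Z\cap\Nr(x)$ therefore has at most $17\kappa$ red neighbours in $U$, and $x$ has at most $16\kappa$ other red neighbours in $U$. Summing over $x$ gives
\begin{equation}\label{eq:sparse}
\sum_{x\in P'}\dr(x,U)\le17\kappa|U|+16\kappa|P'|\le34\kappa n.
\end{equation}
Now $|P'|\ge N/2-6\kappa\ge\max\{0.66n,\,b+0.24n\}$, so some $x\in P'$ has $\dr(x,U)\le52\kappa$. Let $A$ consist of the blue neighbours of $x$ in $U$ that have at most $n/5$ red neighbours in $P'$. By \eqref{eq:sparse}, $|U\sm A|\le223\kappa$, so each vertex of $A$ has at least $b+0.03n$ blue neighbours in $A$. By \eqref{eq:deg}, any obstruction for the blue neighbourhood $A$ is outer. Lemma~\ref{lem:split} and maximality give $|P|+|Q|\ge N-227\kappa$, whence $|P'|\ge a+b-230\kappa$. Delete from $P'$ the at most $3400\kappa$ vertices with more than $n/100$ red neighbours in $U$. The remaining set and $Q$ show that $G$ is Type I extremal.

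\medskip\noindent\textbf{Case II.} One of these obstructions, $(Z_2,S_2)$, has $Z_2\cap P=\emptyset$.

Let $(Z_1,S_1)$ be an obstruction for the red neighbourhood $P$. Since $|P\sm S_1|>\kappa$, we have $Z_1\cap Q=\emptyset$. Write $P_1=P$, $P_2=Q$, $K_i=Z_i\cap P_i$ and $R_i=V\sm S_i$. The pair $(K_i,R_i)$ is blue, and
\[|K_i|\ge|Z_i|-|C|\ge|S_i|/\rho+16\kappa.\]
In particular $K_i\neq\emptyset$, so $|P_{3-i}\sm S_i|\le\kappa$ by \eqref{eq:clash}. Hence $|S_i|\ge b-5\kappa$ and $\rho|K_i|\ge b+11\kappa$.

We claim that $R_1\cap R_2$ has no typical vertex. Otherwise $K_1\cup K_2$ is a blue neighbourhood; let $(Z,S)$ be an obstruction for it. If $Z$ meets $R_i$, then $|K_i\sm S|\le\kappa$, so $\rho|S\cap K_i|\ge b+9\kappa$. If $Z$ meets both $R_1$ and $R_2$, then $\rho s>a+\kappa$. If it meets only $R_i$, then $|S_{3-i}|\ge|Z|\ge2b+8\kappa$. If it meets neither, then
\[|Z|\le|S_1\cap S_2|\le2(a+\kappa)-(|P|+|Q|-2\kappa)\le b-13\kappa.\]
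All three conclusions contradict \eqref{eq:facts}, which proves the claim.

It follows that $|S_1|+|S_2|\ge N-\kappa$. By \eqref{eq:facts}, $2b-a\le3\kappa$ and $|S_i|,|Z_i|\ge2b-2\kappa$. Let $Y_i$ be the set of typical vertices of $Z_i$. These two sets are disjoint by the claim, and $|Y_i|\ge2b-3\kappa$, so they cover all but $6\kappa$ vertices. Thus $K'_i=Y_i\cap P_i$ satisfies
\begin{equation}\label{eq:cores}
|K'_i|\ge b-10\kappa,\qquad|V\sm(K'_1\cup K'_2)|\le b-11\kappa.
\end{equation}
The rest of the argument is symmetric in the indices $1$ and $2$.

Next, each $w\in Y_1$ has at most $0.4b$ blue neighbours in $Y_2$. Indeed, suppose the set $E$ of these neighbours is larger, and take an obstruction $(Z,S)$ for the blue neighbourhood $K'_1\cup E$. By \eqref{eq:clash}, either $|K'_1\sm S|\le\kappa$ or $Z\cap Y_1=\emptyset$. In both cases \eqref{eq:cores} shows that $Z$ meets $K'_2$, so $|E\sm S|\le\kappa$. In the first case $s>1.3b$, which is impossible. In the second case $|Z|\le N-|Y_1|-|E|+\kappa<1.61b$, whereas \eqref{eq:obs} gives $|Z|>1.7b$.

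Finally, let $w\in Y_1$ and take an obstruction $(Z,S)$ for $A=\Nr(w)$. Each vertex of $Y_1$ has at least $|Y_2|-0.8b>1.1b$ red neighbours in $A$, so $Z\cap Y_1=\emptyset$ by \eqref{eq:deg}. Hence $|Z\cap A\cap Y_2|>b/2$. As $(Z\cap A,V\sm S)$ is blue, the previous paragraph forces $Y_1\subset S$. Therefore
\[a+\kappa\ge\rho s+s'\ge|Y_1|+0.9|A\cap Y_1|,\]
and $\dr(w,Y_1)\le5\kappa$. So $Y_1$ and $Y_2$ show that $G$ is Type II extremal.
\end{proof}

\section{Proof of Theorem~\ref{thm:I}: Type I extremal graphs}\label{sec:I}

\subsection{Proof outline}

Let $U_0,W_0$ be as in the definition; they cover all but $2\mu n$ vertices. Let $W$ be the set of vertices with more than $n/100$ red neighbours in $U_0$, and let $U=V\sm W$. Then $U_0\subset U$ and $W_0\subset W$.

Call $T$ \emph{leafy} if it has at least $n/100$ leaves. In that case, let $U^+$ consist of $\lceil n/50\rceil$ vertices of $U_0$ with the largest blue degrees into $W$, and let $D\le3\mu n$ be the least of these degrees. Otherwise let $U^+=\emptyset$ and $D=0$. Put
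\[U'=U_0\sm U^+,\qquad m=t_2-|W|+D\le4\mu n,\qquad\Sigma=\sum_{v\in U}\dr(v,U').\]
Note that $|U'|\ge0.979n$. A blue embedding that sends $D$ leaves to $W$ has at least $m-1$ spare vertices in $U$. A red embedding that sends $m$ vertices of $V_2$ to $U$ has $D$ spare vertices in $W$. We choose between them by comparing $\Sigma$ with $mn$. The parameter $D$, this dichotomy and the count of bad vertices below follow \cite[Section~6]{MPY}. The embeddings are arranged so that only the degrees in $V_2$ need to be bounded. Theorem~\ref{thm:I} is the combination of the next two lemmas.

\subsection{Case I.A: few red edges}

\begin{lemma}
If $\Sigma<10^4mn$, then $G$ has a blue copy of $T$.
\end{lemma}
\begin{proof}
We first choose a set $L$ of $D$ leaves in one class such that, with $P=N_T(L)$, the degrees in $P\cap V_2$ sum to at most $0.004n$. If $V_2$ contains $D$ leaves, use them. Otherwise $V_1$ has at least $n/101$ leaves. Order $V_2$ by decreasing proportion of leaves among the neighbours, and take the shortest initial segment adjacent to at least $D$ leaves. Its degree sum is at most $101(D+cn)\le0.004n$, and we pick $L$ among its neighbours.

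Let $I$ be the set of vertices of $V_1\sm(L\cup P\cup N_T(P))$ of degree at most $2$. By \eqref{eq:low}, $|I|\ge0.24n$. Root $T$ anywhere and embed $T-I-L$ top-down in blue. Vertices of the independent set $P$ go greedily into $U^+$, which is possible as $|P|\le D<|U^+|-n/100$. Every other vertex goes to a uniformly random available vertex of $U'$. There are always at least $0.979n-0.01n-0.76n\ge n/5$ choices.

Say that $v\in U$ \emph{fits} $x\in I$ if it has no red edge to the image of a neighbour of $x$. Call $v$ \emph{bad} if it fits at most half of $I$. Let $\alpha=\dr(v,U')/n\le1/100$. Apply Lemma~\ref{lem:conc}(i) to the vertices $w\in V_2\sm P$, with weights $|N_T(w)\cap I|\le cn$, $M=2|I|$, $p=5\alpha$ and $t=|I|/2$. This gives
\[\PP(v\text{ is bad})\le(20e\alpha)^{|I|/(2cn)}\le(55\alpha)^{100}\le10^{-4}\alpha.\]
So the expected number of bad vertices is less than $m$. Fix an outcome with at most $m-1$.

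Since $|U|\ge n-D+m-1$, there is a set $F$ of $|I|$ unused vertices of $U$ that are not bad. Each $x\in I$ is fitted by all but $2(n/100+2\mu n)<|I|/2$ vertices of $F$, and each vertex of $F$ fits more than half of $I$. By Hall's theorem we can embed $I$ onto $F$. Finally, each image of a vertex of $P$ has at least $D$ blue neighbours in $W$, so $L$ embeds greedily into $W$.
\end{proof}

\subsection{Case I.B: many red edges}

\begin{lemma}
If $\Sigma\ge10^4mn$, then $G$ has a red copy of $T$.
\end{lemma}
\begin{proof}
Form disjoint sets $B_1,B_2,B_3$ by placing each vertex of $U$ independently, in each set with probability $1/12$. Except with exponentially small probability, their union $B$ has size at most $0.26n$ and every vertex of $W$ has at least $n/1300$ red neighbours in $B_3\cap U_0$. The expected number of red edges between $B_1\cap U'$ and $B_2$ is $\Sigma/144$, so we may also assume that there are at least $60mn$ of them.

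If $m>0$, pass to non-empty sets $S_1\subset B_1\cap U'$ and $S_2\subset B_2$ spanning a red bipartite graph of minimum degree at least $60m$, and let $W'$ consist of the vertices of $W_0$ joined in red to at least half of $S_1$. If $m\le0$, let $W'=W_0$. By double counting, $|W'|\ge t_2-3\mu n$.

Root $T$ in $V_1$. Each non-root vertex is a child or grandchild of at most one vertex of $V_2$, and $n-1\le3t_2$. So at least $t_2/4$ vertices of $V_2$ have at most three children and grandchildren altogether. At least $t_2/8\ge0.04n$ of these have the same depth modulo $4$. If $T$ is not leafy, discard those that have a sibling; there are at most twice as many such vertices as leaves, so at most $0.02n$. From the rest choose disjoint sets $M$ and $J$ with $|M|=\max\{m,0\}$ and $|J|=\lceil4\mu n\rceil$.

Let $J'$ consist of the children of the vertices of $J$, together with their parents if $T$ is not leafy. Then $|J'|\le4|J|$. Each vertex of $J'$ has exactly one neighbour in $J$, none in $M$, and at most two others. Embed $T-J-J'$ top-down in red, sending
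\[M\text{ to }S_2,\qquad N_T(M)\text{ to }S_1,\qquad\text{the rest of $V_1$ to }U'\sm B,\qquad\text{the rest of $V_2$ to }W'.\]
The first two are possible because $|N_T(M)|\le4|M|$, while the image of the parent has at least $30|M|$ red neighbours in the target set. The third is possible because $|U'\sm B|-\mu n>t_1$. The fourth is possible because each vertex of $U'$ has at least $t_2-|J|$ red neighbours in $W'$.

Next embed $J$ into $W$. In all, $t_2-|M|\le|W|-D$ vertices are to be placed in $W$. If $T$ is leafy, each vertex of $J$ has one embedded neighbour, whose image lies in $U'$ and so has at least $|W|-D$ red neighbours in $W$. If $T$ is not leafy, vertices of $J$ have no embedded neighbours. Either way the greedy choice succeeds. Lastly, the images of the neighbours of any vertex of $J'$ have at least $n/1300-2\mu n\ge|J'|$ common red neighbours in the unused set $B_3\cap U_0$, and we embed $J'$ there.
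\end{proof}

\section{Proof of Theorem~\ref{thm:II}: Type II extremal graphs}\label{sec:II}

\subsection{Proof outline}

Let $K_1,K_2$ be as in the definition. They cover all but $3\mu n$ vertices, and
\[0.66665n<|K_i|<0.6667n,\qquad t_2<0.33335n.\]
If a few vertices have enough blue neighbours in both sets, we cut $T$ at those vertices and embed it in blue. Otherwise we embed $T$ randomly in red and finish with Hall's theorem. This plan, and the use of cuts with the threshold $\sqrt n$, are adapted from \cite[Section~7]{MPY}. Here a cut may need about $n/9$ edges, so the red embedding has to tolerate blue degrees of that size between $K_1$ and $K_2$.

Let $I_0$ be the set of vertices of $V_1$ of degree at most $2$. By \eqref{eq:low}, $|I_0|\ge0.499n$. A vertex of $V_2$ is \emph{heavy} if its degree exceeds $\sqrt n$, so there are at most $\sqrt n$ heavy vertices. Call $T$ \emph{light} if at least $n/100$ vertices of $I_0$ have no heavy neighbour.

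\subsection{Cuts and blue embeddings}

Root $T$ at a vertex $h$ such that each component of $T-h$, called a \emph{branch}, has at most $n/2$ vertices. Let $\Gamma$ be a set of at most three vertices, none a descendant of another. A \emph{limb} of $\Gamma$ consists of a child of a member of $\Gamma$ together with all its descendants. Note that $|N_T(\Gamma)|\le t_2+3cn<0.3334n$. A \emph{$(\Gamma,r)$-cut} is a family of $r$ limbs of $\Gamma$ with between $0.335n$ and $0.665n$ vertices in total.

\begin{lemma}\label{lem:cut}
The tree $T$ has a cut with $|\Gamma|\le2$, and a cut with $r\le0.114n$. If $T$ is not light, then it has a cut with $r\le\sqrt n+1$.
\end{lemma}
\begin{proof}
A branch with at least $0.335n$ vertices serves all three purposes, so assume there is none. Call a subtree \emph{big} if it has more than $0.33n$ vertices. When limbs that are not big are added one at a time, the total cannot jump over the required interval. In each big branch take the lowest vertex that forms a big subtree with its descendants, and let $\Gamma_0$ be the set of these at most three vertices. No limb of $\Gamma_0$ is big.

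If no branch is big, take branches in decreasing order of size. This gives a cut with $r\le0.335n\cdot t_2/(n-1)+1\le0.114n$. If some branch is big and the non-big branches have at least $0.005n$ vertices in total, add at most $0.005n+1$ of them to one big branch. Otherwise there are three big branches, and the limbs of $\Gamma_0$ cover at least $0.989n$ vertices. Taking them in decreasing order of size gives $r\le(0.335/0.989)\cdot0.3334n+1\le0.114n$. The limbs of two members of $\Gamma_0$ also suffice for a cut. This proves the first sentence.

Suppose that $T$ is not light, and mark the at least $0.489n$ vertices that have a heavy neighbour. Call a limb \emph{eligible} if it contains a heavy vertex. Any $\Gamma$ has at most $\sqrt n$ eligible limbs. A marked vertex in one of its other limbs is a child of a heavy member of $\Gamma$, so there are at most $3cn$ of these. If no branch is big, the eligible branches therefore yield the cut. If some branch is big and the eligible non-big branches have at least $0.005n$ vertices in total, add some of them to one big branch. Otherwise the big branches contain at least $0.48n$ marked vertices. Each has at most $0.005n+1$ vertices outside the limbs of $\Gamma_0$, so the eligible limbs of $\Gamma_0$ cover at least $0.46n$ vertices and yield the cut.
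\end{proof}

\begin{lemma}\label{lem:blue}
Suppose that $T$ has a $(\Gamma,r)$-cut. Let $z_g$, $g\in\Gamma$, be distinct vertices with at least $0.01n$ common blue neighbours in $K_1$, each having at least $0.36n$ blue neighbours in $K_1$ and at least $r+3$ in $K_2$. Then $G$ has a blue copy of $T$.
\end{lemma}
\begin{proof}
Map each $g$ to $z_g$ and remove these vertices from $K_1\cup K_2$. Place the roots of the $r$ limbs on distinct suitable vertices of $K_2$. Then complete the limbs greedily in $K_2$, where the blue minimum degree exceeds $0.666n$.

Classify the at most $0.665n$ remaining vertices by their sets of neighbours in $\Gamma$. At most one vertex has two or more such neighbours, so there are at most five classes. To a class of size $i$ give a private set of $i+\lceil2\mu n\rceil$ vertices of $K_1$, all joined in blue to the relevant $z_g$. This is possible if we serve the classes in decreasing order of the number of neighbours in $\Gamma$, since $|N_T(\Gamma)|<0.3334n$. Embed the remaining vertices greedily top-down into their private sets.
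\end{proof}

\subsection{Proof of Theorem~\ref{thm:II}}

\begin{proof}
Assume that $G$ has no blue copy of $T$. Let $\tau=0.115n$ if $T$ is light, and $\tau=\sqrt n+4$ otherwise.

\smallskip\textbf{Step 1: sorting the vertices.} For $i=1,2$, let $U_i$ be the set of vertices with at least $0.3n$ red neighbours in $K_{3-i}$, so that $U_i\cap K_{3-i}=\emptyset$. A vertex outside $U_{3-i}$ has at least $0.366n$ blue neighbours in $K_i$. At most one vertex lies outside $U_1\cup U_2$, since two such vertices would satisfy Lemma~\ref{lem:blue} for a cut with $|\Gamma|\le2$.

An \emph{$i$-bridge} is a vertex outside $U_{3-i}$ with at least $\tau$ blue neighbours in $K_{3-i}$. Suppose there are five $i$-bridges, and that $v\in K_i$ is joined in blue to $d_v$ of them. Then
\[\sum_{v\in K_i}\binom{d_v}3\ge\sum_{v\in K_i}(d_v-2)\ge0.49n,\]
so some three have at least $0.04n$ common blue neighbours in $K_i$. This contradicts Lemmas~\ref{lem:cut} and~\ref{lem:blue}. So there are at most four $i$-bridges. Remove all bridges from $K_1$ and $K_2$, keeping $U_1$ and $U_2$ unchanged. Now each vertex of $K_i$ has fewer than $\tau$ blue neighbours in $K_{3-i}$, and $K_i\subset U_i$.

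Let $k=|U_1\cap U_2|\le3\mu n$, and assume $|U_1|\ge|U_2|$. We have $|U_1|+|U_2|\ge N-1+k\ge2t_1-2+k$, so
\begin{equation}\label{eq:U1}
|U_1|\ge t_1-1+k/2.
\end{equation}

Suppose that $|U_1|<t_1$, which we call the \emph{tight case}. Then $k=0$, $|U_1|=|U_2|=t_1-1$, $t_1\ge2t_2$, and one vertex $z$ lies outside $U_1\cup U_2$. Take branches in decreasing order of size until they cover at least $t_2$ vertices. They cover at most $\max\{n/2,2t_2-2\}\le t_1-1$ vertices, and the other branches cover at most $t_1-1$ as well. As $z$ has at least $\Delta(T)$ blue neighbours in each $U_i$, the sets $U_1$ and $U_2$ cannot both be blue cliques. By symmetry, assume that $U_2$ contains a red edge. Embed a leaf in $V_1$ and its neighbour $w_0$ onto this edge, re-root $T$ at that leaf, and put $I=I_0\sm N_T(w_0)$. Outside the tight case, put $I=I_0$. In both cases $I$ contains at least $0.333n$ leaves and $|V_1\sm I|\le0.17n$.

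\smallskip\textbf{Step 2: a random red embedding of $T-I$.} Choose $I'\subset I$ of size $\lceil n/1000\rceil$, with no heavy neighbours if $T$ is light. By Chernoff's bound there is a set $K^*\subset K_2$ that contains, up to an error of $o(n)$, one twentieth of $K_2$ and one twentieth of the red and of the blue neighbours in $K_2$ of every vertex.

Embed the rest of $T-I$ top-down in red. Vertices of $V_1$ go greedily into $K_1$, where each vertex of $U_2$ has at least $0.29n$ red neighbours. A vertex of $V_2$ goes to a uniformly random available vertex of $K^*$ if it lies in $N_T(I')$, and of $K_2\sm K^*$ otherwise. The numbers of choices are at least
\[\tfrac1{20}(0.6666-0.115)n-0.0021n\ge0.025n\quad\text{and}\quad\tfrac{19}{20}(0.6666-0.115)n-0.3334n\ge0.19n,\]
respectively. Call $v\in U_1$ \emph{safe} if it has fewer than $\tau$ blue neighbours in $K_2$. Any other vertex of $U_1$ lies in $U_2$ or is a $1$-bridge, so there are at most $k+4$ of them. For each randomly placed $w\in V_2$ and each $v\in U_1$, the following hold conditionally on any history.
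\begin{enumerate}[label=(\alph*)]
\item If $w\in N_T(I')$, its image is joined in red to $v$ with probability at least
\[\bigl((0.3-0.115)/20-0.0021\bigr)/0.0334>1/5.\]
\item If $v$ is safe, the image of $w$ is joined in blue to $v$ with probability at most
\[\max\{0.0058/0.025,\ 0.11/0.19\}<0.6.\]
If, moreover, $T$ is not light, this probability is at most $50/\sqrt n$.
\end{enumerate}

Say that $v\in U_1$ \emph{fits} $x\in I$ if it is joined in red to the images of all neighbours of $x$. Call $v$ \emph{weak} if it fits fewer than $0.12n$ vertices of $I$, and \emph{bad} if it fits fewer than $3.5\mu n$.

We have $|I'|/25\ge4\mu n$. By (a) and Lemma~\ref{lem:conc}(ii), applied to the neighbourhoods of the vertices of $I'$, each $v$ is bad with probability at most $\exp(-\mu^2/(2c))<10^{-10}$. If $T$ is light, the bound improves to $\exp(-\mu^2\sqrt n/2)$. If $T$ is not light and $v$ is safe, then by (b) and Lemma~\ref{lem:conc}(i), the probability that there are $n/10$ leaves in $I$ that $v$ does not fit is at most $(500e/\sqrt n)^{1/(10c)}$. So in all cases a safe vertex is bad with probability $o(1/n)$. Finally, as $0.4\cdot0.333>0.13$, (b) and Lemma~\ref{lem:conc}(ii), applied to the leaves in $I$, show that a safe vertex is weak with probability less than $10^{-10}$.

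By Markov's inequality there is an outcome with fewer than $\max\{1,k/2\}$ bad vertices and at most $k+4+0.1\mu n\le3.5\mu n$ weak vertices. Fix one.

\smallskip\textbf{Step 3: embedding $I$.} Outside the tight case, at least $t_1$ vertices of $U_1$ are not bad, by \eqref{eq:U1}. In the tight case none of the $t_1-1$ vertices of $U_1$ is bad, and one vertex of $V_1$ has been placed in $U_2$. Either way, there is a set $F$ of $|I|$ unused vertices of $U_1$ that are not bad.

We check Hall's condition for a non-empty set $S\subset F$. The image of each neighbour of $I$ lies in $K_2$, so it has at most $\tau+3\mu n+8<0.12n$ blue neighbours in $U_1$.
\begin{itemize}[nosep]
\item If $|S|\le3.5\mu n$, any member of $S$ fits at least $|S|$ vertices.
\item If $3.5\mu n<|S|\le0.12n$, some member of $S$ is not weak, and so fits at least $|S|$ vertices.
\item If $0.12n<|S|\le0.24n$, each of the at least $0.333n$ leaves in $I$ is fitted by a member of $S$.
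\item If $|S|>0.24n$, every vertex of $I$ is fitted by a member of $S$.
\end{itemize}
Hence $I$ can be embedded onto $F$, which completes a red copy of $T$.
\end{proof}

\end{document}
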